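# Sharpness of the ballisticity transition for random walk in random environment with drift along an axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman's condition $(T')$ guarantees that a random walk in an i.i.d. uniformly elliptic environment on $\mathbb Z^d$, $d\ge2$, is ballistic, and its relation to other ballisticity conditions is by now well understood. Which environments satisfy it is known mainly for strong drift or weak disorder. Here we treat, at arbitrary disorder, the environments whose transversal transition probabilities are symmetric and have deterministic ratios. In the plane, these are all environments whose local drift is parallel to the first axis. We prove that under an external field along this axis, $(T')$ holds for every value of the field except exactly one. Thus the interval of zero speed known from dimension one does not occur, and an arbitrarily small bias makes a reflection symmetric environment of this class ballistic. The proof combines Talagrand's inequality for a monotone flow with a renormalization scheme and a multiscale heat kernel bound for the walk and its dual.

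## 1. Introduction and statement of the main results

This paper studies the range of validity of Sznitman's ballisticity conditions for random walk in random environment (RWRE). For a class of uniformly elliptic environments, with no restriction on the strength of the disorder, we show that these conditions hold right up to a single critical point.

We first fix the model. An *environment* $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $(\omega(x,e))_{\|e\|_1=1}$. These vectors are i.i.d. and *uniformly elliptic*, that is, their entries are bounded below by a positive constant. Given $\omega$, the walk $(X_n)$ jumps from $x$ to $x+e$ with probability $\omega(x,e)$. We write $P_0$ for its law when started at $0$ and averaged over $\omega$. The walk is *ballistic in direction* $l\in\mathbb S^{d-1}$ if $\liminf X_n\cdot l/n>0$ holds $P_0$-a.s. Put $T_L^l:=\inf\{n: X_n\cdot l>L\}$.

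**Definition 1.1** ([18]). For $\gamma\in(0,1)$, condition $(T)_\gamma|l$ holds if
$$\limsup_{L\to\infty}L^{-\gamma}\log P_0\big(T_L^{l'}>T_{bL}^{-l'}\big)<0$$
for all $b>0$ and all $l'$ in a neighborhood of $l$. Condition $(T')|l$ means that $(T)_\gamma|l$ holds for all $\gamma\in(0,1)$.

For $d\ge2$, condition $(T')|l$ implies ballisticity in direction $l$ and a central limit theorem [18]. Drewitz and Ramírez [8] showed that for $d\geq 4$ each $(T)_\gamma$ is equivalent to $(T')$. Berger, Drewitz and Ramírez [3] reached all $d\ge2$ and showed that polynomial decay suffices. Guerra and Ramírez [9] upgraded $(T')$ to exponential decay. The recent preprint [13] derives ballisticity from directional transience alone.

These results relate the conditions to one another, but leave open which environments satisfy them. A basic form of this problem is the following.

**Question 1.2.** Apply a field $h\in\mathbb R$ by taking transition probabilities proportional to $\omega(x,e)\exp(h\,e\cdot e_1)$. Is the walk ballistic for all but at most one $h$?

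For $d=1$ the answer is negative. By Solomon's theorem [17], the speed vanishes on an interval of fields whenever the environment is not deterministic. For $d\ge2$, ballisticity has been established under Kalikow's drift condition [12, 20] and at weak disorder [19, 14]. Sabot [15] characterized it for Dirichlet environments in $d\ge3$, which have an exact time reversal symmetry and are not uniformly elliptic. We answer Question 1.2 for the following class.

**Definition 1.3.** Fix $\alpha_2,\dots,\alpha_d>0$, and let $\xi_x=(r_+(x),r_-(x))$, $x\in\mathbb Z^d$, be i.i.d. with a law $\mu$ of compact support in $(0,\infty)^2$. The *axial environment* with law $\mu$ is
$$\omega(x,\pm e_1)=\frac{r_\pm(x)}{\rho(x)},\qquad \omega(x,\pm e_i)=\frac{\alpha_i}{\rho(x)}\quad(2\le i\le d),$$
where $\rho(x)$ is the normalizing constant.

For $d=2$, every i.i.d. uniformly elliptic environment with $\omega(x,e_2)=\omega(x,-e_2)$ is axial. Applying the field $h$ replaces $\mu$ by the law $\mu^h$ of $(e^hr_+,e^{-h}r_-)$. Our first main result gives the phase diagram.

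**Theorem 1.4.** *Let $d\ge2$ and let $\mu$ be any axial law. There is $h_c\in\mathbb R$ such that $\mu^h$ satisfies $(T')|e_1$ for all $h>h_c$ and $(T')|{-e_1}$ for all $h<h_c$. At $h=h_c$ the walk is not ballistic in any direction.*

The second main result shows that the particular form of the bias does not matter. Write $(r_+,r_-)\le(r_+',r_-')$ if $r_+\le r_+'$ and $r_-\ge r_-'$. Write $\mu\preceq\mu'$ if the two laws can be coupled in this order.

**Theorem 1.5.** *Let $d\ge2$, and let $\mu\preceq\mu'$ be distinct axial laws with the same $\alpha_2,\dots,\alpha_d$. Then $\mu'$ satisfies $(T')|e_1$ or $\mu$ satisfies $(T')|{-e_1}$.*

**Corollary 1.6.** *Let $d\geq 2$ and let $\tilde\mu$ be the law of $(r_-,r_+)$. If $\tilde\mu=\mu$, then $h_c=0$. If $\tilde\mu\preceq\mu$ and $\tilde\mu\neq\mu$, then $\mu$ satisfies $(T')|e_1$.*

**Remark 1.7.** (a) The simplest example has $\omega(x,\pm e_1)=(1\pm b\sigma_x)/2d$ and all other entries equal to $1/2d$. Here $b\in(0,1)$, and the signs $\sigma_x$ are i.i.d. and positive with probability $p$. For every $b$ and every $d\ge2$, this walk is ballistic if and only if $p\ne1/2$. To our knowledge this is new already in the plane.

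(b) The axial form is essential to our proof, since it makes the walk monotone in the environment. We do not settle Question 1.2 for general environments, nor do we identify the scaling limit at $h_c$.

(c) Environments with deterministic transversal components were studied by Bolthausen, Sznitman and Zeitouni [5]. Monotonicity of the speed in related models appears in Holmes and Sun [11] and in Holmes and Salisbury [10].

The closest precedent for our result is the sharp threshold of Conchon-Kerjan, Kious and Rodriguez [6] for a one-dimensional walk on the exclusion process. The use of ordered trajectories in renormalization is familiar from that work and from Blondel, Hilário and Teixeira [4]. There the environment mixes in time. Ours is static, and for $d=2,3$ the walk returns to every horizontal line infinitely often. We also use Talagrand's inequality [21], the averaging device of Benjamini, Kalai and Schramm [2], a comparison of perturbations in the spirit of Aizenman and Grimmett [1], and the duality of monotone chains [16]. The results of [13] are not used.

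In Section 2 we reduce the theorems to a statement about special one-parameter families of laws. Section 3 explains the idea behind that statement and proves it. The Appendix contains a finite-size criterion and the comparison of laws.

## 2. Proofs of the main results

Multiplying $r_\pm$ and the $\alpha_i$ by a common constant does not change $\omega$. We may therefore assume that $2\sum_i\alpha_i\le1/4$ and that all laws are supported in $\Sigma:=[\kappa,1/4]^2$, for some $\kappa\in(0,1/4)$. The greatest and least elements of $\Sigma$ are $\top:=(1/4,\kappa)$ and $\bot:=(\kappa,1/4)$. We write sites as $x=(z,y)\in\mathbb Z\times\mathbb Z^{d-1}$ and call $\mathbb Z\times\{y\}$ the *line* $y$.

We realize a lazy version of the walk as a flow. Let $W=(W_t)_{t\ge1}$ be i.i.d. *letters*, independent of $\xi$, of the following kinds.

- For $i\ge2$, each of the letters $\pm e_i$ has probability $\alpha_i$. It translates every particle by that vector.
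- With probability $1/4$ for each sign, the letter is $(\pm,U)$, with $U$ uniform on $[0,1/4]$. A particle at $x$ then moves to $x\pm e_1$ if $U\le r_\pm(x)$, and stays otherwise.
- With the remaining probability, nothing moves.

The particle started at $(z,y)$ is at $(Z_t^{z,y},y+Y_t)$ at time $t$, where the symmetric lazy walk $Y$ depends on $W$ only. Put $Z_t:=Z_t^{0,0}$, and let $\mathbf P$ be the joint law of $\xi$ and $W$. Given $\xi$, a particle is a Markov chain whose kernel we denote by $\Pi$. Its jump chain is the RWRE, and its jump probability is bounded below.

Each letter moves particles in only one direction and by at most one unit. Hence
$$Z_t^{z,y}\text{ is nondecreasing in }z\text{ and in }\xi. \tag{2.1}$$
Moreover, given $W$, the law of $Z_t^{z,y}-z$ does not depend on $(z,y)$.

For $L\in\mathbb N$, let $u_L(x)$ be the probability, given $\xi$, that the walk from $x$ leaves
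$$D_L:=\{(z,y):-L^{2/3}<z<L,\ \|y\|_\infty<L^{2/3}\}$$
through the face $z=L$. We say that a law satisfies $(B)_+$ if $1-\mathbf E u_L(0)$ decays faster than every power of $L$. Its mirror image is called $(B)_-$.

**Theorem 2.1** ([3]). *Let $d\ge2$, and let the environment be i.i.d. and uniformly elliptic. Suppose that $P_0(T_L^{l'}>T_{bL}^{-l'})$ decays faster than every power of $L$, for all $b>0$ and all $l'$ near $l$. Then $(T')|l$ holds.*

If $l'\cdot e_1>0$, then $x\cdot l'\geq -CL^{2/3}$ on $D_L$, while $x\cdot l'$ is of order $L$ on its right face. Consequently $(B)_\pm$ implies $(T')|{\pm e_1}$.

The main step is the next proposition, which is proved in Section 3.

**Proposition 2.2.** *Let $\nu$ be a finitely supported law on $\Sigma$, let $\varepsilon\in(0,1)$, and set*
$$\nu_p:=(1-\varepsilon)\nu+\varepsilon\big(p\,\delta_\top+(1-p)\delta_\bot\big).$$
*Then $\nu_{0.8}$ satisfies $(B)_+$ or $\nu_{0.2}$ satisfies $(B)_-$.*

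The following two statements are proved in the Appendix.

**Proposition 2.3.** *For $\beta\in(0,1/20]$ there is $K_*$, depending only on $\beta$ and $\alpha_2$, with the following property. Let $K\ge K_*$, $N\in\mathbb N$ and $\ell>0$, and put $K(m):=K(m/N)^\beta$. A law on $\Sigma$ satisfies $(B)_+$ if*

(a) $\mathbf P(Z_N<\ell)\le K^{-10}$, *and*

(b) $\mathbf P\big(Z_m<-K(m)^{1/6}\ell m/N\big)\le K(m)^{-20}$ *for all $m\ge N$.*

**Lemma 2.4.** *Let $\mu\preceq\mu'$ be distinct laws on $\Sigma$, and let $\nu$ be a law on $\Sigma$ sufficiently close to $(\mu+\mu')/2$ in the Wasserstein distance $W_1$. If $\nu$ satisfies $(B)_+$, then so does $\mu'$. If $\nu$ satisfies $(B)_-$, then so does $\mu$.*

### 2.1. Proof of Theorem 1.5

Choose a finitely supported $\nu$ close to $(\mu+\mu')/2$, and take $\varepsilon$ small. Then Lemma 2.4 applies to both $\nu_{0.2}$ and $\nu_{0.8}$. By Proposition 2.2, $\mu'$ satisfies $(B)_+$ or $\mu$ satisfies $(B)_-$. Theorem 2.1 completes the proof. ∎

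### 2.2. Proofs of Theorem 1.4 and Corollary 1.6

Let $\mathcal H_\pm$ be the set of $h$ for which $\mu^h$ is ballistic in direction $\pm e_1$. The normalization above can be made uniformly for $h$ in any compact interval. For large $|h|$ the local drift along $e_1$ is bounded away from zero and has the sign of $h$, so both sets are nonempty. By (2.1), they are disjoint half-lines.

Let $h\in\mathcal H_+$. By the law of large numbers of [20, 22], the speed along $e_1$ is deterministic. So there is $v>0$ with $\mathbf P(Z_N<vN)\to0$. In Proposition 2.3 take $\beta=1/20$, $K=K_*\vee v^{-6}$ and $\ell=vN$. Condition (b) is trivial because $|Z_m|\le m$. For large $N$, condition (a) holds with strict inequality, and therefore also for all nearby fields.

Thus $\mathcal H_+$ is open and $(T')|e_1$ holds throughout it. The same is true of $\mathcal H_-$ and $(T')|{-e_1}$. By Theorem 1.5, the complement of $\mathcal H_+\cup\mathcal H_-$ cannot contain two points. By connectedness it contains exactly one, which we call $h_c$. The transversal coordinates of the walk are martingales with bounded increments, so ballisticity in any direction would imply ballisticity along $\pm e_1$. This proves Theorem 1.4.

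If $\tilde\mu=\mu$, reflection gives $h_c=-h_c$. For the second part of Corollary 1.6, apply Theorem 1.5 to $\tilde\mu\preceq\mu$. Its two alternatives are then equivalent by reflection. ∎

## 3. Proof of Proposition 2.2 and auxiliary results

We write $\mathbf P_p$ when the environment has law $\nu_p$. Constants $c,C$ may change from line to line. They may depend on $d,\kappa,\nu,\varepsilon$ and the $\alpha_i$.

### 3.1. Heuristics leading to Proposition 2.2

Given $W$, the position $Z_t$ is an increasing function of independent variables. A sharp threshold estimate shows that after a small increase of $p$, it rarely lies much below its former conditional median. So the walk is governed by two median curves, taken at $p=0.3$ and $p=0.7$, which are functions of $W$ alone.

If at some suitable scale the upper curve drifts to the right, or the lower curve to the left, Proposition 2.3 gives ballisticity. Otherwise the two curves nearly coincide and are centered at all large scales. The flow is then close to a rigid translation by a Gaussian vector, and the mean displacement at time $N$ is at most $N^{1-c}$.

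On the other hand, the $p$-derivative of the mean displacement is at least of order $N$ times the overlap of the densities of the walk and of its dual. Rigidity at all scales prevents these densities from avoiding each other. The overlap therefore decays more slowly than any power of $N$, which is a contradiction.

### 3.2. Concentration around the median curves

Put $p_-:=0.3$ and $p_+:=0.7$. Let $g_t^\pm=g_t^\pm(W)$ be the smallest median of $Z_t$ under $\mathbf P_{p_\pm}(\cdot\,|\,W)$. These integers depend only on $W_1,\dots,W_t$. They satisfy $g_t^-\le g_t^+$ and $|g_{t+1}^\pm-g_t^\pm|\le1$. They do not change if all transversal letters are replaced by their negatives.

For a function $\Phi$ of the environment, $\Phi^{x,s}$ denotes its value after setting $\xi_x=s$.

**Lemma 3.1.** *There is $\delta\in(0,1/10)$ such that for all large integers $\ell$, all $W$ and $t$, and $\sigma\in\{+,-\}$,*
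$$\begin{aligned}
\mathbf P_p(Z_t<g_t^\sigma-\ell\,|\,W)&\le\ell^{-4\delta}\qquad\text{if }p\ge p_\sigma+0.1,\\
\mathbf P_p(Z_t>g_t^\sigma+\ell\,|\,W)&\le\ell^{-4\delta}\qquad\text{if }p\le p_\sigma-0.1.
\end{aligned}$$

*Proof.* The two bounds are mirror images of each other, so we prove the first. Fix $W$ and $t$, and put $q(p,b):=\mathbf P_p(Z_t<b\,|\,W)$. Let $p\in[0.2,0.8]$ and $b\in\mathbb Z$ satisfy $q(p,b)\le1/2$. For $m\ge4$, define
$$\Phi:=\frac1m\sum_{j=0}^{m-1}\mathbf 1\{Z_t^{j,0}-j<b\}.$$
This is a nonincreasing function of finitely many $\xi_x$, with mean $q(p,b)$. By (2.1), it equals $1$ on $\{Z_t^{m,0}<b\}$. Hence
$$\operatorname{Var}\Phi\ge q(p,b-m)/4.$$

Let $I_x$ be the mean of $\Phi^{x,\bot}-\Phi^{x,\top}$, and let $I:=\sum_xI_x$. Russo's formula gives $-\partial_pq(p,b)=\varepsilon I$. Since $\Phi$ is an average of $m$ distinct translates of one monotone function, $I_x\le I/m$ for every $x$.

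Let $D_x\Phi$ be $\Phi$ minus its average over $\xi_x$. Talagrand's inequality for finite product spaces [21, 7] states that
$$\operatorname{Var}\Phi\le C\sum_x\frac{\|D_x\Phi\|_2^2}{1+\log(\|D_x\Phi\|_2/\|D_x\Phi\|_1)}.$$
The constant depends only on the smallest atom of $\nu_p$, so it is uniform for $p\in[0.2,0.8]$.

We have $\|D_x\Phi\|_2^2\le\|D_x\Phi\|_1\le I_x$. If $\|D_x\Phi\|_2\le I_x^{3/4}$, the summand is at most $I_x^{3/2}$. Otherwise it is at most $4I_x/\log(1/I_x)$. So if $I\le\sqrt m$, then $\operatorname{Var}\Phi\le CI/\log m$. The same bound is trivial if $I>\sqrt m$. Therefore
$$-\partial_pq(p,b)\ge c\,(\log m)\,q(p,b-m).$$

The function $q$ is nonincreasing in $p$ and nondecreasing in $b$. Integrating over an interval of length $s:=e/(c\log m)$ yields
$$q(p+s,b-m)\le q(p,b)/e.$$
Start from $q(p_\sigma,g_t^\sigma)\le1/2$ and iterate $k=\lfloor0.1/s\rfloor$ times. This gives $q(p_\sigma+0.1,g_t^\sigma-km)\le e^{-k}$. Since $k$ is of order $\log m$, the choice $m=\lfloor\sqrt\ell\rfloor$ proves the lemma. ∎

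### 3.3. Decomposition into blocks

For $a\in\mathbb N$, define the stopping time
$$\tau_a:=\inf\{t:g_t^+\ge a\text{ or }g_t^-\le-a\}.$$
For $t\le\tau_a$ we have $-a\le g_t^-\le g_t^+\le a$.

**Lemma 3.2.** *For all large $a$, $\tau_a$ is a.s. finite.*

*Proof.* Call $t$ *special* if $Y_t$ is a new line and the next $9a$ letters are all of the form $(+,U)$ with $U>\kappa$. Almost every $W$ has infinitely many special times. Fix such a $W$, suppose that $\tau_a=\infty$, and work under $\mathbf P_{1/2}(\cdot\,|\,W)$.

By Lemma 3.1, at any given time the particles started at $(0,0)$ and $(5a,0)$ are, with probability at least $3/4$, at positions $z<z'\le z+9a$. At a special time, the environment on the current line is independent of these positions. With probability at least $c(a)>0$, it equals $\top$ at $z,\dots,z'-1$ and $\bot$ at $z'$. In that case the particles merge within $9a$ steps.

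Merged particles stay together. So each special time increases the probability of having merged by at least $3c(a)/4$, which is impossible. ∎

Let $n(a)$ be the smallest $n$ with $\mathbf P(\tau_a\le n)\ge1/2$. It is nondecreasing in $a$, and $n(a)\ge a$.

The first *block at scale $a$* consists of the first $T:=\tau_a\wedge n(a)$ letters. Repeating this construction on the remaining letters cuts $W$ into i.i.d. blocks. Each block has a duration $T\le n(a)$ and increments $g_T^\pm\in[-a,a]$, computed from its own letters. Put
$$m^\pm(a):=\mathbf E g_T^\pm/a,$$
so that $m^-(a)\le m^+(a)$. Let $k_a(t)$ be the number of blocks completed by time $t$, and let $\Gamma_a^\pm(t)$ be the sum of their increments. Since $\mathbf P(T=n(a))>1/2$, Hoeffding's inequality gives
$$k_a(t)\ge\lfloor t/n(a)\rfloor,\qquad \mathbf P(k_a(t)\ge k)\le e^{-k/8}\quad\text{for }k\ge4t/n(a). \tag{3.1}$$

**Lemma 3.3.** *Let $a$ be large and $\sigma\in\{+,-\}$. For all $W$ and $t$ with $k_a(t)+1\le a^\delta$,*
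$$\begin{aligned}
\mathbf P_p(Z_t<\Gamma_a^\sigma(t)-2a\,|\,W)&\le a^{-\delta}\qquad\text{if }p\ge p_\sigma+0.1,\\
\mathbf P_p(Z_t>\Gamma_a^\sigma(t)+2a\,|\,W)&\le a^{-\delta}\qquad\text{if }p\le p_\sigma-0.1.
\end{aligned}$$

*Proof.* Split $[0,t]$ into the completed blocks and one remaining piece. Let $\gamma_1,\gamma_2,\dots$ be the values of $g^\sigma$ on these pieces. The last of them lies in $[-a,a]$. Put $\ell=\lceil\sqrt a\rceil$ and $z_i=\sum_{j\le i}(\gamma_j-\ell)$. Given $W$, these points and the current lines are deterministic.

By Lemma 3.1, a particle which begins the $i$th piece at $z_{i-1}$ ends it at or above $z_i$, except with probability $\ell^{-4\delta}\le a^{-2\delta}$. If this happens for every piece, (2.1) gives
$$Z_t\ge\Gamma_a^\sigma(t)-a-a^\delta\ell\ge\Gamma_a^\sigma(t)-2a.$$
A union bound proves the first estimate, and the second is symmetric. ∎

Since Lemmas 3.1 and 3.3 hold for each fixed $W$, the time $t$ in them may be any function of $W$.

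### 3.4. Scales with a drift

Put $\beta:=\delta/40$, $\zeta:=\beta/20$ and $\phi(a):=n(a)/a^{1-\zeta}$. Note that $\phi(a)\to\infty$. For $A\ge1$, call $a$ *$A$-admissible* if $\phi(b)\ge\phi(a)/A$ for all $b\ge a$.

**Lemma 3.4.** *Fix $A\ge1$ and $\eta\in(0,1)$, and let $a$ be a sufficiently large $A$-admissible scale. If $m^+(a)\ge\eta$, then $\nu_{0.8}$ satisfies $(B)_+$. If $m^-(a)\le-\eta$, then $\nu_{0.2}$ satisfies $(B)_-$.*

*Proof.* By symmetry we treat only the first case. We verify Proposition 2.3 for $p=0.8$, with
$$k_0:=\lfloor a^\delta/5\rfloor,\qquad N:=k_0n(a),\qquad \ell:=\eta ak_0/4,\qquad K:=\ell^\beta.$$

By (3.1) and Hoeffding's inequality, we have $k_0\le k_a(N)<4k_0$ and $\Gamma_a^+(N)\ge2\ell$, outside an event whose probability is exponentially small in $k_0$. Since $2a\le\ell\le a^2$, Lemma 3.3 gives
$$\mathbf P_{0.8}(Z_N<\ell)\le2a^{-\delta}\le\ell^{-\delta/4}=K^{-10}.$$
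This is (a).

For (b), let $m\ge N$ and $L:=\ell m/N$, so that $K(m)=L^\beta$. Use blocks at scale $b:=\lceil L\rceil\ge a$. We have $m=4Ln(a)/(\eta a)$, so admissibility gives $m/n(b)\le(4A/\eta)b^\zeta$. By (3.1), $k_b(m)\le b^{2\zeta}$ outside an event whose probability is stretched exponentially small in $b$. Lemma 3.3 now shows that
$$Z_m\ge-b^{1+2\zeta}-2b\ge-L^{1+\beta/6}$$
with probability at least $1-2b^{-\delta}\ge1-L^{-\delta/2}$. This is (b), because $L^{-\delta/2}=K(m)^{-20}$. ∎

*For the rest of Section 3 we suppose that Proposition 2.2 is false.* By Lemma 3.4 and $m^-\le m^+$, for each fixed $A$,
$$m^\pm(a)\to0\quad\text{as }a\to\infty\text{ through }A\text{-admissible scales.} \tag{3.2}$$

### 3.5. Scales without a drift

We first compare two scales at which the drifts are small. Put $c_0:=1/100$ and $C_0:=100$.

**Lemma 3.5.** *For every sufficiently large integer $M$ there is $\eta>0$ such that, for all large $a$, the bounds $|m^\pm(a)|\le\eta$ and $|m^\pm(Ma)|\le\eta$ imply*
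$$c_0M^2\le n(Ma)/n(a)\le C_0M^2.$$

*Proof.* Fix $M$. It suffices to argue along a sequence $a\to\infty$ on which all four means tend to zero. Write $n=n(a)$ and $n'=n(Ma)$, and work under $\mathbf P_{1/2}$.

Let $S_k$ be the sum of the variables $g_T^+/a$ over the first $k$ blocks at scale $a$. We have $\mathbf E(g_T^+-g_T^-)=o(a)$. With probability at least $1/2$, either $g_T^+=a$ or $g_T^-=-a$. So the steps of $S$ have mean $o(1)$ and variance in $[1/2-o(1),1]$. By (3.1) and Lemma 3.3, for any $W$-measurable time $t\le C_0M^2n$,
$$|Z_t-aS_{k_a(t)}|\le3a\quad\text{with probability }1-o(1). \tag{3.3}$$

Suppose that $n'\le c_0M^2n$, and let $t$ be the end of the first block at scale $Ma$. With probability at least $1/2-o(1)$, the values $g_t^\pm$ have the same sign and modulus at least $0.9Ma$. Lemma 3.1 and (3.3) then give $|S_{k_a(t)}|\ge M/2$ with probability at least $1/2-o(1)$. However, with $k=\lceil4c_0M^2\rceil$, Kolmogorov's inequality and (3.1) bound this probability by
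$$4k/M^2+e^{-k/8}+o(1),$$
which is below $1/4$ for large $M$. This is a contradiction.

Suppose next that $n'>C_0M^2n$. Let $\sigma$ be the first index with $|S_\sigma|\ge2M$. Wald's identity gives $\mathbf P(\sigma>C_0M^2)\le18/C_0+o(1)<1/4$. Let $t$ be the end of block number $\sigma\wedge C_0M^2$, so that $t<n'$. Since $\mathbf P(\tau_{Ma}\ge n')>1/2$, with probability at least $1/4$ we have both
$$|S_{k_a(t)}|\ge2M\qquad\text{and}\qquad|g_t^\pm|\le Ma.$$
This contradicts (3.3) and Lemma 3.1. ∎

Fix a large integer $M$, to be chosen in Section 3.7, and put $a_j:=M^j$ and $n_j:=n(a_j)$. From here on, dependence of constants on $M$ is indicated by a subscript.

**Lemma 3.6.** *We have $m^\pm(a_j)\to0$. Consequently, for each fixed $i\geq1$ and all large $j$,*
$$c_0M^{2i}\le n_j/n_{j-i}\le C_0M^{2i}. \tag{3.4}$$

*Proof.* Call $j$ a *record* if $\phi(a_i)\ge\phi(a_j)$ for all $i\ge j$. There are infinitely many records, because $\phi\to\infty$. Monotonicity of $n(\cdot)$ gives $\phi(b)\ge\phi(a_i)/M$ for $a_i\le b\le a_{i+1}$. Hence, if $j+1$ is a record, both $a_j$ and $a_{j+1}$ are $M^2$-admissible.

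For $j$ above a fixed threshold, (3.2) and Lemma 3.5 then give $n_{j+1}\ge c_0M^2n_j\ge Mn_j$. So $j$ is a record as well. By downward induction, all large $j$ are records, and (3.2) proves the first claim. Lemma 3.5, applied with $M^i$ in place of $M$, gives (3.4). ∎

The next lemma says that the flow is close to a translation by a Gaussian vector.

**Lemma 3.7.** *There is $c_1\in(0,1)$, independent of $M$, with the following property. For $t\in[n_j,2n_j]$ there are a function $\Gamma$ of $W$ and a $W$-measurable event $\mathcal W$ such that, as $j\to\infty$ and uniformly in $t$:*

(i) $\mathbf P(\mathcal W)\to1$, *and for $W\in\mathcal W$ and $p\in[0.4,0.6]$,*
$$\mathbf P_p\big(|Z_t-\Gamma|>a_{j-1}/8\,\big|\,W\big)\le2a_j^{-\delta/2};$$

(ii) *uniformly over boxes $Q\subset[-2,2]^d$,*
$$\mathbf P\big((\Gamma/a_j,Y_t/\sqrt{n_j})\in Q\big)\ge c_1|Q|-o(1).$$

*Proof.* By Lemma 3.6, we can let $i=i(j)\to\infty$ so slowly that (3.4) holds and, with $a:=a_{j-i}$,
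$$M^{2i}m^\pm(a)\to0,\qquad a\ge\sqrt{a_j},\qquad M^{2i}\le a^{\delta/2}.$$
Take $\Gamma:=\Gamma_a^+(t)$ and
$$\mathcal W:=\{k_a(t)\le8C_0M^{2i},\ \Gamma_a^+(t)-\Gamma_a^-(t)\le a\}.$$
By (3.1) and Markov's inequality, $\mathbf P(\mathcal W)\to1$. Since $3a\le a_{j-1}/8$ for large $j$, Lemma 3.3 gives (i).

For (ii), consider the i.i.d. block vectors $(g_T^+/a,\,Y_T/\sqrt{n(a)})$. Their fourth moments are bounded. The first coordinate has mean $m^+(a)$ and, as in the proof of Lemma 3.5, variance in $[1/3,1]$. It is uncorrelated with $Y_T$, by the symmetry $Y\mapsto-Y$. The vector $Y_T$ is centered and has covariance $\mathbf ET\cdot\operatorname{diag}(2\alpha_2,\dots,2\alpha_d)$.

Put $\bar k:=\lfloor t/\mathbf ET\rfloor$. Since $n(a)/2\le\mathbf ET\le n(a)$, we have $c_0M^{2i}-1\le\bar k\le4C_0M^{2i}$, and $k_a(t)/\bar k\to1$ in probability. By Kolmogorov's inequality, we may replace $(\Gamma,Y_t)$ by the corresponding sums over the first $\bar k$ blocks.

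The central limit theorem for triangular arrays now shows that every limit point of the law of $(\Gamma/a_j,Y_t/\sqrt{n_j})$ is centered Gaussian with independent coordinates. The first variance lies in $[c_0/4,4C_0]$, and the others lie in $[2\alpha_l,4\alpha_l]$, $2\le l\le d$. The densities of these laws have a common positive lower bound $c_1$ on $[-2,2]^d$, which does not depend on $M$. ∎

### 3.6. The dual walk and the overlap of densities

For $x'=(z',y')$, define
$$\check Z_t^{x'}:=\min\{z:Z_t^{z,\,y'-Y_t}\ge z'\}.$$
By (2.1), the point $(\check Z_t^{x'},y'-Y_t)$ is obtained from $x'$ by applying the generalized inverses of the maps given by $W_t,\dots,W_1$, in this order. Given $\xi$, its law is therefore $\check\Pi^t(x',\cdot)$ for a Markov kernel $\check\Pi$. This *dual walk* moves from $x$ to $x-e_1$ with probability $r_+(x-e_1)$, to $x+e_1$ with probability $r_-(x)$, and to $x\pm e_i$ with probability $\alpha_i$ each, $i\geq2$.

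Put
$$\pi_t:=\sum_x\Pi^t(x,0),\qquad\check\pi_t:=\sum_x\check\Pi^t(x,0).$$
The difference $Z_t^{0,0}-Z_t^{-1,0}$ is the number of starting points from which the dual ends at the origin. Hence
$$\mathbf E\big[Z_t^{0,0}-Z_t^{-1,0}\,\big|\,\xi\big]=\check\pi_t. \tag{3.5}$$

**Lemma 3.8.** *For large $J$ there is an integer $s_J\in[0,2n_J]$ such that, for all $t,t'\in[n_J,2n_J]$ and $p\in[0.4,0.6]$,*
$$\mathbf E_p\big[\pi_{t+s_J}\,\check\pi_{t'+s_J}\big]\ge c_M(c_1/4)^{2J}.$$

*Proof.* Let
$$B_j:=\{(z,y):|z|\le a_j,\ \|y\|_\infty\le\sqrt{n_j}\},\qquad V_j:=a_jn_j^{(d-1)/2},\qquad\theta_j:=V_{j-1}/V_j.$$
By (3.4), $\theta_j\ge c_M$. For $t\in[n_j,2n_j]$, call a line $y$ meeting $B_j$ *$(j,t)$-good* if
$$\Pi^t((z,y),B_{j-1})\ge c_1\theta_j/2\quad\text{and}\quad\check\Pi^t((z,y),B_{j-1})\ge c_1\theta_j/2\quad\text{for all }|z|\le a_j.$$
Otherwise call it *bad*.

*Step 1: bad lines are rare.* We claim that for large $j$,
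$$\mathbf P_p\big(y\text{ is }(j,t)\text{-bad}\big)\le C_Ma_j^{-\delta/2}. \tag{3.6}$$
Take $\Gamma$ and $\mathcal W$ from Lemma 3.7, and consider the event
$$\mathcal R(y):=\{|Z_t^{z,y}-z-\Gamma|\le a_{j-1}/4\text{ for all }|z|\le a_j\}.$$
Apply Lemma 3.7(i) on a grid of spacing $\lfloor a_{j-1}/8\rfloor$, and interpolate using (2.1). Given $W\in\mathcal W$, this shows that $\mathcal R(y)\cap\mathcal R(y-Y_t)$ fails with probability at most $C_Ma_j^{-\delta/2}$.

By Markov's inequality and $\mathbf P(\mathcal W)\to1$, outside a set of environments of probability $C_Ma_j^{-\delta/2}$ we have
$$\mathbf P\big(\mathcal R(y)\cap\mathcal R(y-Y_t)\,\big|\,\xi\big)\ge1-c_1\theta_j/2.$$
Fix such an environment and $|z|\le a_j$. By Lemma 3.7(ii), each of the events
$$E_\pm:=\{|z\pm\Gamma|\le a_{j-1}/2,\ \|y\pm Y_t\|_\infty\le\sqrt{n_{j-1}}\}$$
has probability at least $c_1\theta_j$ for large $j$.

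On $E_+\cap\mathcal R(y)$, the walk from $(z,y)$ ends in $B_{j-1}$. On $E_-\cap\mathcal R(y-Y_t)$, we have
$$Z_t^{-a_{j-1}-1,\,y-Y_t}<z\le Z_t^{a_{j-1},\,y-Y_t},$$
so the dual from $(z,y)$ ends in $B_{j-1}$. Thus $y$ is good, which proves (3.6).

*Step 2: descent through the scales.* Let $\Theta$ be the event that, for every $j\ge j_0$, the proportion of $(j,n_j)$-bad lines among those meeting $B_j$ is at most $c_2/M$. Here $c_2$ is a small constant. By (3.6) and Markov's inequality, $\mathbf P_p(\Theta)\ge3/4$ if $j_0=j_0(M)$ is large.

For $t\ge n_j$ we have $\sup_y\mathbf P(Y_t=y)\le Cn_j^{-(d-1)/2}$. So on $\Theta$ and for $j>j_0$, either walk ends at time $t$ on a $(j-1,n_{j-1})$-bad line meeting $B_{j-1}$ with probability at most
$$C\,\frac{c_2}{M}\Big(\frac{n_{j-1}}{n_j}\Big)^{(d-1)/2}=Cc_2\theta_j\le c_1\theta_j/4,$$
provided that $c_2$ is small enough. Hence, from any point of $B_j$ on a $(j,t)$-good line, either walk reaches a point of $B_{j-1}$ on a $(j-1,n_{j-1})$-good line at time $t$ with probability at least $c_1\theta_j/4$.

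Both kernels are lazy and uniformly elliptic. So for a suitable $t_0=t_0(M)$, they lead from any point of $B_{j_0}$ to $0$ in exactly $t_0$ steps with probability at least $c_M$. Put $s_J:=t_0+\sum_{j_0<j<J}n_j$, which is at most $2n_J$ for large $J$. By the Markov property, on $\Theta$ and for every $x\in B_J$ on a $(J,t)$-good line,
$$\Pi^{t+s_J}(x,0)\wedge\check\Pi^{t+s_J}(x,0)\ge c_M(c_1/4)^J/V_J.$$

Finally, fix $x,x'\in B_J$. With probability at least $1/2$, the event $\Theta$ holds, the line of $x$ is $(J,t)$-good, and the line of $x'$ is $(J,t')$-good. Summing over $x$ and $x'$, and using $|B_J|\ge V_J$, proves the lemma. ∎

### 3.7. Proof of Proposition 2.2

Let $N:=n_J$, $\lambda:=1/N$ and $b_t:=\lambda(1+\lambda)^{-t-1}$ for $t\geq0$. The $b_t$ form a probability distribution with mean $N$. Define
$$\psi(x):=\sum_tb_t\,\mathbf E[Z_t^x\,|\,\xi],\qquad w(x):=\psi(x)-\psi(x-e_1),\qquad G:=N\sum_tb_t\Pi^t.$$
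We bound $\mathbf E_{0.6}\psi(0)-\mathbf E_{0.4}\psi(0)$ in two ways.

*Lower bound.* Lemma A.1 gives $\psi^{x,\top}(0)-\psi^{x,\bot}(0)\ge cG(0,x)w(x)$. Let $p\in[0.4,0.6]$. By Russo's formula, translation invariance, (3.5) and Lemma 3.8,
$$\frac{d}{dp}\mathbf E_p\psi(0)\ge c\sum_x\mathbf E_p[G(0,x)w(x)]=cN\sum_{t,t'}b_tb_{t'}\,\mathbf E_p[\pi_t\check\pi_{t'}]\ge c_MN(c_1/4)^{2J}.$$
In the last step we used $b_t\ge c/N$ for $t\le4N$. Russo's formula may be applied term by term, since each $Z_t$ depends on finitely many sites and all contributions are nonnegative.

*Upper bound.* For large $t$, choose $j$ with $n_{j-1}<t\le n_j$. If $M$ is large, (3.4) with $i=1$ gives
$$c_Mt^{1/3}\le a_j\le C_Mt^{2/3}.$$
By (3.1) and Lemma 3.3, for $p\in[0.4,0.6]$ we have $|Z_t|\le3a_j^{1+\delta}$ with probability at least $1-3a_j^{-\delta}$. Since $|Z_t|\le t$ always, $\mathbf E_p|Z_t|\le C_Mt^{1-\delta/3}$. Jensen's inequality then gives
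$$|\mathbf E_p\psi(0)|\le C_MN^{1-\delta/3}.$$

Combining the two bounds with $N\ge M^J$, we obtain for all large $J$
$$(c_1/4)^{2J}\le C_MM^{-J\delta/3}.$$
Neither $c_1$ nor $\delta$ depends on $M$. Choosing $M$ with $M^{\delta/3}>(4/c_1)^2$ yields a contradiction, and Proposition 2.2 follows. ∎

## Appendix: Auxiliary results and proof of Proposition 2.3

### A.1. Changing one site, and proof of Lemma 2.4

Put $\mathcal L:=\Pi-I$. We treat two cases together.

- $u=u_L$ and $\lambda=0$, and $G$ is the Green function of $\Pi$ killed outside $D_L$. We set $u_L=1$ on the right face and $u_L=0$ elsewhere outside $D_L$.
- $u=\psi$, with $\lambda>0$ and $G$ as in Section 3.7. Here $(\lambda-\mathcal L)\psi(x)=\lambda\,x\cdot e_1$.

In both cases put $w(x):=u(x)-u(x-e_1)$. By (2.1), this is nonnegative at all the sites where it is used below.

**Lemma A.1.** *Let $x$ be a site, lying in $D_L$ in the first case. If $\xi_x=(r_+,r_-)$ is replaced by $s=(r_+',r_-')\in\Sigma$, then for some $\gamma\in[4\kappa,1/(4\kappa)]$,*
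$$u^{x,s}(0)-u(0)=\gamma\,G(0,x)\big[(r_+'-r_+)w(x+e_1)-(r_-'-r_-)w(x)\big]. \tag{A.1}$$
*In particular, $u^{x,\top}(0)-u^{x,\bot}(0)\ge cG(0,x)w(x)$.*

*Proof.* Let primes refer to the modified environment. The function $(\lambda-\mathcal L')(u'-u)=(\mathcal L'-\mathcal L)u$ is supported at $x$, where it equals the bracket in (A.1). So (A.1) holds with $G'(0,x)$ in place of $\gamma G(0,x)$.

We have $G(y,x)=H(y)G(x,x)$, where the discounted or killed hitting probability $H$ of $x$ does not depend on $\xi_x$. Moreover,
$$G(x,x)^{-1}=\lambda+\sum_e\Pi(x,x+e)\big(1-H(x+e)\big).$$
Each term in the sum changes by a factor in $[4\kappa,1/(4\kappa)]$, which proves (A.1). For the last assertion, apply (A.1) with $s=\top$ and with $s=\bot$, and subtract. ∎

*Proof of Lemma 2.4.* Take $u=u_L$. We first show that
$$\kappa\,w(x)\le w(x+e_1)\le\kappa^{-1}w(x)\qquad\text{for }x\in D_L. \tag{A.2}$$
If $x$ and $x-e_1$ both lie in $D_L$, subtracting the equations $\mathcal Lu=0$ at these two sites gives
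$$r_+(x)w(x+e_1)+r_-(x-e_1)w(x-e_1)+\sum_{i\ge2,\,\pm}\alpha_iw(x\pm e_i)=\Big(r_-(x)+r_+(x-e_1)+2\sum_i\alpha_i\Big)w(x).$$
Hence $w(x)\ge\kappa w(x\pm e_1)$. If $x$ is a leftmost site of $D_L$, then
$$w(x)=u(x)\ge\kappa u(x+e_1)\ge\kappa w(x+e_1).$$
If $x$ is a rightmost site, then
$$w(x+e_1)=1-u(x)\ge\kappa(1-u(x-e_1))\ge\kappa w(x).$$
This proves (A.2).

Now fix $x\in D_L$ and the environment away from $x$. Put $F(s):=u^{x,s}(0)$ and $\Lambda:=F(\top)-F(\bot)$. By (A.1) and (A.2), the quantity $G(0,x)w(x)$ is comparable to $\Lambda$, whatever the value of $\xi_x$. The same two displays therefore give
$$|F(s')-F(s)|\le C\Lambda\|s'-s\|_1\quad\text{for all }s,s',\qquad F(s')-F(s)\ge c\Lambda\|s'-s\|_1\quad\text{for }s\le s'.$$
Using an ordered coupling of $\mu$ and $\mu'$, we obtain
$$\int F\,d\mu'-\int F\,d\nu\ge\Lambda\Big[\frac c2W_1(\mu,\mu')-CW_1\Big(\nu,\frac{\mu+\mu'}2\Big)\Big].$$
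The right-hand side is nonnegative when $\nu$ is close enough to $(\mu+\mu')/2$, uniformly in $L$ and $x$. Replacing $\nu$ by $\mu'$ one site at a time shows that $\mathbf Eu_L(0)$ is at least as large under $\mu'$ as under $\nu$. The assertion about $(B)_-$ follows by reflection. ∎

### A.2. Proof of Proposition 2.3

The next lemma is where the transversal motion removes the one-dimensional trapping mechanism.

**Lemma A.2.** *Let $k,N\in\mathbb N$ and $\ell,b\ge0$. Put $q:=\mathbf P(Z_N<\ell)$ and $f:=\mathbf P(Z_N<-b)$. Then, with constants depending only on $\alpha_2$,*
$$\mathbf P\big(Z_{kN}<k\ell-k^{2/3}(\ell+b)\big)\le k^4q^2+k^2f+Cke^{-ck^{1/6}}.$$

*Proof.* Replace $\ell$ by $\lceil\ell\rceil$ and $b$ by $\lfloor b\rfloor$ in the construction below. This changes neither $q$ nor $f$, and only improves the resulting bound on $Z_{kN}$.

For $0\le u\le i<k$, start a particle at time $iN$ from $(u\ell-(i-u)b,\,Y_{iN})$ and follow it for $N$ steps. Outside an event of probability $k^2f$, none of these particles has horizontal displacement below $-b$. Say that period $i$ *fails* if one of its particles has displacement below $\ell$. If at most $k^{2/3}$ periods fail, then repeated use of (2.1) gives $Z_{kN}\ge k\ell-k^{2/3}(\ell+b)$.

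Let $\mathcal I_i$ be the integer interval covered by the first coordinate of $Y$ during period $i$. Given $W$, particles from periods with disjoint intervals use independent parts of the environment. The conditional probability that a given particle gains less than $\ell$ depends only on the letters of its own period, and its mean is $q$. Hence two periods with disjoint intervals both fail with probability at most $k^4q^2$ in total.

It remains to bound the probability that more than $k^{2/3}$ of the intervals intersect pairwise. They then all contain the largest of their left endpoints, which belongs to some $\mathcal I_i$. At least $(k^{2/3}-1)/2$ of the other periods lie on the same side of $i$. By time reversal and a union bound over $i$ and the side, it suffices to estimate the number of later periods that visit a given level.

After a visit to a level at time $s$, a lazy simple random walk avoids it throughout $[s+N,s+kN]$ with probability at least $ck^{-1/2}$. So more than $2j$ periods visit that level with probability at most $(1-ck^{-1/2})^j$. This gives the last term. ∎

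*Proof of Proposition 2.3.* Set $N_0:=N$ and $\ell_0:=\ell$, and define recursively
$$\begin{gathered}
K_j:=K(N_j),\qquad k_j:=\lceil K_j\rceil,\qquad b_j:=K_j^{1/6}\ell N_j/N,\\
N_{j+1}:=k_jN_j,\qquad\ell_{j+1}:=k_j\ell_j-k_j^{2/3}(\ell_j+b_j).
\end{gathered}$$
Then $K_j^{1+\beta}\le K_{j+1}\le2K_j^{1+\beta}$. The speeds $v_j:=\ell_j/N_j$ decrease by at most $2K_j^{-1/6}v_0$ at step $j$. Hence $v_j\ge v_0/2$ for all $j$, if $K_*$ is large.

Put $q_j:=\mathbf P(Z_{N_j}<\ell_j)$ and $f_j:=\mathbf P(Z_{N_j}<-b_j)$. By (b), $f_j\le K_j^{-20}$. If $q_j\le K_j^{-10}$, Lemma A.2 gives
$$q_{j+1}\le CK_j^{-16}\le K_{j+1}^{-10}.$$
By (a) and induction, $q_j\le K_j^{-10}$ for all $j$.

For large $j$ we have $b_j\ge N_j$, and so $f_j=0$. Suppose that $q_j\le K_j^{-\gamma}$ for all large $j$, with $\gamma\ge10$. Then Lemma A.2 gives
$$q_{j+1}\le K_j^{5-2\gamma}\le K_{j+1}^{-1.4\gamma}$$
for all large $j$. Iterating, $q_j$ decays faster than every power of $K_j$, and hence of $N_j$.

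Given a large $L$, choose $j$ with $N_j\le\sqrt L<N_{j+1}$, so that $N_j\ge L^{1/3}$. Consider $\lceil L/\ell_j\rceil\le L$ consecutive periods of length $N_j$. In period $i$, start a particle at horizontal position $i\lceil\ell_j\rceil$ on the current line. With probability at least $1-Lq_j$, each of these particles gains at least $\ell_j$.

On this event, (2.1) shows that $Z$ reaches $L$ by time $4L/v_0$ without going below $-\sqrt L$. By Hoeffding's inequality, $\|Y\|_\infty$ stays below $L^{2/3}$ during this time, except with a probability that decays faster than every power of $L$. This proves $(B)_+$. ∎

## References

[1] M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).

[2] I. Benjamini, G. Kalai and O. Schramm. First passage percolation has sublinear distance variance. *Ann. Probab.* 31 (2003).

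[3] N. Berger, A. Drewitz and A. F. Ramírez. Effective polynomial ballisticity conditions for random walk in random environment. *Comm. Pure Appl. Math.* 67 (2014).

[4] O. Blondel, M. R. Hilário and A. Teixeira. Random walks on dynamical random environments with nonuniform mixing. *Ann. Probab.* 48 (2020).

[5] E. Bolthausen, A.-S. Sznitman and O. Zeitouni. Cut points and diffusive random walks in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003).

[6] G. Conchon-Kerjan, D. Kious and P.-F. Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv preprint (2024).

[7] D. Cordero-Erausquin and M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2050, Springer (2012).

[8] A. Drewitz and A. F. Ramírez. Quenched exit estimates and ballisticity conditions for higher-dimensional random walk in random environment. *Ann. Probab.* 40 (2012).

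[9] E. Guerra and A. F. Ramírez. A proof of Sznitman's conjecture about ballistic RWRE. *Comm. Pure Appl. Math.* 73 (2020).

[10] M. Holmes and T. S. Salisbury. Random walks in degenerate random environments. *Canad. J. Math.* 66 (2014).

[11] M. Holmes and R. Sun. A monotonicity property for random walk in a partially random environment. *Stochastic Process. Appl.* 122 (2012).

[12] S. A. Kalikow. Generalized random walk in a random environment. *Ann. Probab.* 9 (1981).

[13] OpenAI. Directional transience implies ballisticity. Preprint, github.com/openai/math (2026).

[14] A. F. Ramírez and S. Saglietti. New examples of ballistic RWRE in the low disorder regime. *Electron. J. Probab.* 24 (2019).

[15] C. Sabot. Random Dirichlet environment viewed from the particle in dimension $d\ge3$. *Ann. Probab.* 41 (2013).

[16] D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* 4 (1976).

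[17] F. Solomon. Random walks in a random environment. *Ann. Probab.* 3 (1975).

[18] A.-S. Sznitman. An effective criterion for ballistic behavior of random walks in random environment. *Probab. Theory Related Fields* 122 (2002).

[19] A.-S. Sznitman. On new examples of ballistic random walks in random environment. *Ann. Probab.* 31 (2003).

[20] A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. *Ann. Probab.* 27 (1999).

[21] M. Talagrand. On Russo's approximate zero-one law. *Ann. Probab.* 22 (1994).

[22] M. Zerner. A non-ballistic law of large numbers for random walks in i.i.d. random environment. *Electron. Commun. Probab.* 7 (2002).
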